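\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Mb}{\overline{M}}
\begin{document}
\title[Brock's inequality in symmetric spaces]{Brock's inequality in symmetric spaces and the comparison problem for Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mb$ be an $n$-dimensional symmetric space of noncompact type, $\Omega\subset\Mb$ a bounded Lipschitz domain with nonzero Steklov eigenvalues $\nu_i(\Omega)$, and $B(R)$ a geodesic ball of the same volume. When $\Mb$ has rank one, we prove
$$
\frac1{\nu_1(\Omega)}+\dots+\frac1{\nu_n(\Omega)}\geq\frac n{\nu_1(B(R))},
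$$
with an explicit remainder that vanishes only for balls. When the rank is at least two, we prove that the supremum of $\nu_1$ over domains of large volume $V$ is comparable to $(\log V)^{-2}$, and that balls are far from optimal. We deduce that in dimensions $n\geq4$ the volume and an upper curvature bound give no upper bound for $\nu_1$ in Cartan--Hadamard manifolds.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega$ be a bounded domain with Lipschitz boundary $M$ and outward normal $\eta$ in a Riemannian manifold $\Mb$ of dimension $n\geq2$. The Steklov problem
\begin{equation*}
\Delta u=0\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\eta}=\nu u\ \text{ on }M
\end{equation*}
has eigenvalues $0=\nu_0<\nu_1\leq\nu_2\leq\cdots\to\infty$. They are the min-max values of the quotient $\int_\Omega|\nabla u|^2/\int_Mu^2$.

Weinstock \cite{w} proved that $\nu_1\leq2\pi/L$ for a simply connected plane domain of perimeter $L$. In $\mathbb R^n$, Brock \cite{br} showed that the ball minimizes $\sum_{i=1}^n1/\nu_i$ among domains of given volume, and a quantitative form was found in \cite{bdr}. Binoy and Santhanam \cite[Theorem 1.1]{bs} proved that in a noncompact rank-1 symmetric space
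\begin{equation}\label{bw}
\nu_1(\Omega)\leq\nu_1(B(R))\quad\text{whenever}\quad\Vol(\Omega)=\Vol(B(R)),
\end{equation}
and Castillon and Ruffini \cite{cr} proved the stability of \eqref{bw}.

These spaces are the hyperbolic spaces over $\mathbb K=\mathbb R,\mathbb C,\mathbb H,\mathbb Ca$. Put $d=\dim_{\mathbb R}\mathbb K$. We count the spaces of constant curvature as real, so that $n\geq2d$. The metric is normalized by $K_{\Mb}=-1$ if $d=1$, and by $-4\leq K_{\Mb}\leq-1$ otherwise. The eigenvalue $\nu_1(B(R))$ has multiplicity $n$, but the known versions of Brock's inequality have fewer terms. Verma \cite{v} treats $n-1$ terms when $d=1$, and Shah and Verma \cite{sv} treat $n-d$ terms for convex domains. (For a perimeter constraint on special classes of domains when $d=1$, see \cite{gwz,glw,sww}.) Our first result gives all $n$ terms, for all domains, together with stability. Let
\begin{equation}\label{defg}
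\phi(r)=\sinh^{n-1}r\,\cosh^{d-1}r,\qquad g(r)=\frac1{\phi(r)}\int_0^r\phi(t)\,dt.
\end{equation}

\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded Lipschitz domain in a noncompact rank-1 symmetric space $\Mb$ of dimension $n$, and let $\Vol(B(R))=\Vol(\Omega)$. Then $g'(R)>0$ and
\begin{equation}\label{main}
\sum_{i=1}^n\frac1{\nu_i(\Omega)}\geq\frac n{\nu_1(B(R))}\left(1+\frac{g'(R)^3}4\,\mathcal A(\Omega)^2\right),
\end{equation}
where $\mathcal A(\Omega)=\min_p\Vol(\Omega\triangle B(p,R))/\Vol(\Omega)$.

In particular, geodesic balls are the only minimizers of $\sum_{i=1}^n1/\nu_i$ among domains of given volume.
\end{theorem}

The proof compares the Gram matrices of the test functions of \cite{bs}. This method was introduced for Neumann eigenvalues by He, Li and Tang \cite{hlt}. It was carried to space forms by You and Zhang \cite{yz}, and to rank-1 spaces by Meng \cite{me}, where analogues of the matrices $Z$ and $W$ below appear. In $\mathbb R^n$ the ball even maximizes the product $\nu_1\cdots\nu_n$ \cite{ztl}. Proposition \ref{prod} shows that theorem \ref{thm1} cannot in general be strengthened in this way.

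Next we ask whether the assumption on the rank can be removed. It cannot, in any space of higher rank.

\begin{theorem}\label{thm2}
Let $\Mb$ be a symmetric space of noncompact type and rank at least two. There are $c,C>0$ such that, for all sufficiently large $V$,
\begin{equation}\label{log}
\frac c{(\log V)^2}\leq\sup_{\Vol(\Omega)=V}\nu_1(\Omega)\leq\frac C{(\log V)^2},
\end{equation}
the supremum being taken over bounded smooth domains. The geodesic ball of volume $V$ has $\nu_1\leq V^{-c}$.

Consequently, a symmetric space of noncompact type satisfies \eqref{bw} for all $\Omega$ if and only if its rank is one.
\end{theorem}

The domains that give the lower bound are modelled on the well connected subsets of a product of two trees found by Benjamini, Schramm and Tim\'ar \cite{bst}. Hume, Mackay and Tessera \cite{hmt} proved the corresponding dichotomy for the Poincar\'e profiles of Lie groups. Our proof is direct and does not use these results.

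We turn finally to comparison. Let $\Mb$ be a Cartan--Hadamard manifold with $K_{\Mb}\leq k\leq0$, and let $\Omega^*$ be a ball of the same volume as $\Omega$ in the simply connected space form $\mathbb M(k)$. For $n=2$, $k=0$ and simply connected $\Omega$, Escobar \cite{es} proved $\nu_1(\Omega)\leq\nu_1(\Omega^*)$. In \cite[Theorem 1.2]{bs} the inequality $\nu_1(\Omega)\leq C_k\,\nu_1(\Omega^*)$ is stated with $C_k$ depending only on the volume and the dimension. Li, Wang and Wu \cite{lww} observed that the constant constructed there depends on the manifold. They gave another one, in terms of the diameter and a lower Ricci bound. We show that for $n\geq4$ some such dependence is unavoidable.

\begin{theorem}\label{thm3}
Fix $k\leq0$, and let $\Omega$ range over the bounded smooth domains in all $n$-dimensional Cartan--Hadamard manifolds with $K_{\Mb}\leq k$.
\begin{enumerate}
\item If $n=2$, then $\nu_1(\Omega)\leq\nu_1(\Omega^*)$.
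\item If $n=3$ and $k<0$, then $\nu_1(\Omega)/\nu_1(\Omega^*)$ is unbounded.
\item If $n\geq4$, then for every $V>0$, $\nu_1(\Omega)$ is unbounded on the domains of volume $V$.
\end{enumerate}
\end{theorem}

Part (1) is an easy extension of Escobar's theorem. The three parts decide whether $C_k=1$ is admissible in every case except $n=3$, $k=0$, which we leave open.

The facts on symmetric spaces that we use can be found in \cite{he}.

\section{First eigenvalue and eigenfunctions of geodesic balls}
First let $\Mb$ have rank one. Fix $p\in\Mb$, identify $T_p\Mb$ with $\mathbb K^{n/d}=\mathbb R^n$, and let $(r,\theta)$ be polar coordinates at $p$. Denote by $P_\theta$ and $Q_\theta$ the orthogonal projections onto the real line and the $\mathbb K$-line through $\theta$. The metric is
$$
dr^2+\sinh^2r\cosh^2r\,|(Q_\theta-P_\theta)d\theta|^2+\sinh^2r\,|(I-Q_\theta)d\theta|^2.
$$
The volume density is $\phi$, and the sphere $S(r)$ has mean curvature
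$$
h=\phi'/\phi=(n-1)\coth r+(d-1)\tanh r.
$$
We have
\begin{equation}\label{ode}
g'+hg=1,\qquad(\phi g')'=\lambda\phi g,\qquad\lambda:=-h'=\frac{n-d}{\sinh^2r}+\frac{d-1}{\sinh^2r\cosh^2r}.
\end{equation}
By \cite[Theorem 2.1]{bs} and \cite{cr}, the first eigenspace of $B(p,R)$ consists of the functions $u_\xi=g(r)\langle\xi,\theta\rangle$, $\xi\in\mathbb R^n$, and
\begin{equation}\label{ball}
\nu_1(B(R))=\dots=\nu_n(B(R))=g'(R)/g(R).
\end{equation}
From the form of the metric, $|\nabla u_\xi|^2=\langle T(r,\theta)\xi,\xi\rangle$, where
\begin{gather*}
T=\tau_0P_\theta+\tau_1(Q_\theta-P_\theta)+\tau_2(I-Q_\theta),\\
\tau_0=(g')^2,\qquad\tau_1=\frac{g^2}{\sinh^2r\cosh^2r},\qquad\tau_2=\frac{g^2}{\sinh^2r}.
\end{gather*}
If $d=1$, then $Q_\theta=P_\theta$, and we put $\tau_1=\tau_2$ instead.

\begin{lemma}\label{l1}
We have $g'>0$ and $\tau_0\leq\tau_1\leq\tau_2$, and each $\tau_j$ is nonincreasing. The function $f=2gg'+hg^2$ satisfies $f'\geq2\tau_0$.
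\end{lemma}
\begin{proof}
Equations \eqref{ode} give $g'>0$ and $f'=2(g')^2+\lambda g^2$. If $d=1$, they also give
$$
\left(\tanh^{n-1}\tfrac r2\,\big(g-g'\sinh r\big)\right)'=(n-2)(\cosh r-1)\,g'\tanh^{n-1}\tfrac r2\geq0,
$$
so $g'\leq g/\sinh r$. If $d\geq2$, the substitution $\sinh t=x\sinh r$ in \eqref{defg} yields
$$
\frac{g(r)}{\tanh r}=\int_0^1x^{n-1}\left(1-(1-x^2)\tanh^2r\right)^{(d-2)/2}dx.
$$
This is nonincreasing, so $g'\leq g/(\sinh r\cosh r)$. In both cases $\tau_0\leq\tau_1\leq\tau_2$. Also $g'\leq g\coth r$, so $\tau_2$ and $\tau_1$ are nonincreasing.

Differentiating $g'+hg=1$ twice, we find
$$
\left(\phi g''/h^2\right)'=\phi g\,(1/h)''.
$$
Now $1/h=y/(n-1+(d-1)y^2)$ is increasing and concave in $y=\tanh r\in[0,1]$, and hence is concave in $r$. As $\phi g''/h^2$ vanishes at $0$, we get $g''\leq0$. Thus $\tau_0$ is nonincreasing.
\end{proof}

\begin{lemma}\label{l2}
For unit vectors $\theta,\omega$ we have $\tr(Q_\omega Q_\theta)=d\,\tr(Q_\omega P_\theta)$.
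\end{lemma}
\begin{proof}
The isotropy group is transitive on $\mathbb K$-lines, so we may assume that $Q_\omega$ projects onto the first coordinate axis. A $\mathbb K$-line is either orthogonal to this axis or of the form $\{(x,m_2x,\dots,m_{n/d}x):x\in\mathbb K\}$. The norm of $\mathbb K$ is multiplicative, so $|Q_\omega e|=|Q_\omega\theta|$ for every unit vector $e$ of the line through $\theta$. Sum the squares over an orthonormal basis of that line.
\end{proof}

Now let $\Mb=G/K$ be of noncompact type and rank $l\geq2$, with $G$ and $K$ connected, $K$ compact, and base point $o$. In this setting $c$ and $C$ denote positive constants depending only on $\Mb$. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, with involution $\vartheta$, and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. Fix an open Weyl chamber $\mathfrak a^+$, with simple roots $\alpha_1,\dots,\alpha_l$. For a positive root $\alpha$ put $m_\alpha=\dim\mathfrak g_\alpha$ and $\mathfrak k_\alpha=(1+\vartheta)\mathfrak g_\alpha$. Then $\mathfrak k=\mathfrak m\oplus\bigoplus_{\alpha>0}\mathfrak k_\alpha$, where $\mathfrak m$ is the centralizer of $\mathfrak a$ in $\mathfrak k$. Put $\rho=\sum_{\alpha>0}m_\alpha\alpha$. Its dual vector $H_\rho$ lies in $\mathfrak a^+$, and $\rho(H)\geq c|H|$ on $\mathfrak a^+$.

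For a function $u$ on $\Mb$ write $u(H,q)=u(q\exp H\cdot o)$, where $H\in\overline{\mathfrak a^+}$ and $q\in K$. The distance to $o$ is $|H|$. With $dq$ the Haar probability measure, the volume element is a constant multiple of $J(H)\,dH\,dq$, and
\begin{equation}\label{polar}
J(H)=\prod_{\alpha>0}\sinh^{m_\alpha}\alpha(H),\qquad|\nabla u|^2=|\nabla_Hu|^2+\sum_{\alpha>0}\frac{|D_\alpha u|^2}{\sinh^2\alpha(H)}.
\end{equation}
Here $D_\alpha$ is the gradient along the left invariant fields of $\mathfrak k_\alpha$. Put $a(H)=\min_i\alpha_i(H)$. Then $J\leq e^\rho$ everywhere, and $J\geq ce^\rho$ where $a\geq1$.

\begin{lemma}\label{l3}
If $l\geq2$, then $\nu_1(B(R))\leq\Vol(B(R))^{-c}$ for large $R$.
\end{lemma}
\begin{proof}
Take a smooth function $\psi\not\equiv0$ of mean zero on $K/Z_K(\mathfrak a)$, and put $u=\min\{1,a(H)\}\,\psi(q)$. This function is continuous, vanishes on the singular set, and has mean zero on $S(R)$. By \eqref{polar} it is Lipschitz, with $|\nabla u|\leq Ce^{-a(H)}$.

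On the unit vectors of $\overline{\mathfrak a^+}$, the form $\rho$ takes the value $|\rho|$ only at $H_\rho/|\rho|$, where $a>0$. Hence $\rho(H)-2a(H)\leq(|\rho|-\epsilon)|H|$ for some $\epsilon\in(0,|\rho|)$, and
$$
\int_{B(R)}|\nabla u|^2\leq CR^le^{(|\rho|-\epsilon)R}.
$$
The vectors $H$ within distance $1$ of $RH_\rho/|\rho|$ give $\int_{S(R)}u^2\geq ce^{|\rho|R}$. Since $\Vol(B(R))\leq CR^le^{|\rho|R}$, the lemma follows.
\end{proof}

\section{Proof of theorem \ref{thm1}}
We begin with the center of mass. Let $\Mb$ be a Cartan--Hadamard manifold, and let $F$ be continuous and strictly increasing with $F(0)=0$. The function $p\mapsto\int_M\int_0^{\operatorname{dist}(p,x)}F(t)\,dt\,dx$ is $C^1$ and proper. In polar coordinates at a minimum point $p$, its gradient gives
\begin{equation}\label{cm}
\int_MF(r)\,\theta=0.
\end{equation}
Inequalities between symmetric matrices are meant as inequalities of quadratic forms.

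\begin{proof}[Proof of theorem \ref{thm1}]
Choose $p$ satisfying \eqref{cm} with $F=g$, so that every $u_\xi$ has mean zero on $M$. Put
$$
\mathsf E=\int_\Omega T,\qquad\mathsf L=\int_Mg^2P_\theta.
$$
The matrix $\mathsf E$ is positive definite, and the Rayleigh quotient of $u_\xi$ is $\langle\mathsf E\xi,\xi\rangle/\langle\mathsf L\xi,\xi\rangle$. By the min-max principle, $1/\nu_i(\Omega)$ is at least the $i$-th largest eigenvalue of $\mathsf E^{-1}\mathsf L$. Hence
\begin{equation}\label{ritz}
\sum_{i=1}^n\frac1{\nu_i(\Omega)}\geq\tr(\mathsf E^{-1}\mathsf L).
\end{equation}

Write $B=B(p,R)$ and $V=\Vol(B)=g(R)\Vol(S(R))$. By isotropy, the integrals of $P_\theta$ and $Q_\theta$ over the unit sphere are multiples of $I$. Since $\phi\tr T=(\phi gg')'$ and $\phi f=(\phi g^2)'$, we obtain
$$
\int_BT=e_0I,\qquad\int_BfP_\theta=l_0I,\qquad e_0=\frac{Vg'(R)}n,\qquad l_0=\frac{Vg(R)}n.
$$
Let $\sigma=\mathbf 1_\Omega-\mathbf 1_B$. It has integral zero, so the matrices
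$$
Z=\int_{\Mb}\sigma P_\theta,\qquad W=\int_{\Mb}\sigma Q_\theta
$$
have trace zero. By lemma \ref{l2}, $\tr(WZ)=\tr(W^2)/d\geq0$.

We first estimate $\mathsf L$. The divergence theorem gives
$$
\int_Mu_\xi^2\geq\int_Mu_\xi^2\langle\partial_r,\eta\rangle=\int_\Omega f\langle\xi,\theta\rangle^2.
$$
Therefore
\begin{equation}\label{L}
\mathsf L\geq l_0I+f(R)Z+N,\qquad N=\int_{\Mb}\sigma\,\big(f(r)-f(R)\big)P_\theta.
\end{equation}
As $f$ is increasing, the integrand of $N$ is nonnegative.

Next we estimate $\mathsf E$. From now on $\tau_j$ stands for $\tau_j(R)$. By lemma \ref{l1}, $\sigma\,(T(r,\theta)-T(R,\theta))\leq0$. Thus $\mathsf E\leq e_0I-D$, where
$$
D=\int_{\Mb}\sigma\,\big(\tau_2I-T(R,\theta)\big)=(\tau_2-\tau_1)W+(\tau_1-\tau_0)Z.
$$
In particular,
\begin{equation}\label{DZ}
\tr D=0,\qquad\tr(DZ)\geq0.
\end{equation}
Put $t=\tr T(R,\theta)=\tau_0+(d-1)\tau_1+(n-d)\tau_2$. Since $\tau_2I-T(R,\theta)\geq0$ and $\sigma\geq-\mathbf 1_B$, we have $D\geq-V(\tau_2-t/n)I$. Since $\tr T$ is nonincreasing, $e_0\geq Vt/n$. Using $n\geq2d$, we get
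\begin{equation}\label{pos}
e_0I+D\geq\frac Vn(2t-n\tau_2)I\geq\frac{2V\tau_0}nI=\frac{2ne_0^2}VI.
\end{equation}

The inequality $1/x\geq(2e_0-x)/e_0^2$ for $x>0$ gives $\mathsf E^{-1}\geq e_0^{-2}(e_0I+D)$. The trace of a product of two nonnegative matrices is nonnegative. So \eqref{L}, \eqref{DZ} and \eqref{pos} imply
\begin{equation}\label{trace}
\begin{split}
\tr(\mathsf E^{-1}\mathsf L)&\geq e_0^{-2}\tr\big((e_0I+D)(l_0I+f(R)Z+N)\big)\\
&\geq\frac{n\,g(R)}{g'(R)}+\frac{2n}V\tr N.
\end{split}
\end{equation}

It remains to bound $\tr N$. Let $v=\Vol(\Omega\triangle B)$ and $s=v/(4\Vol(S(R)))$. The set $B\setminus\Omega$ has volume $v/2$, and the shell $R-s<r<R$ has volume at most $v/4$. Hence a part of $B\setminus\Omega$ of volume at least $v/4$ lies in $r\leq R-s$. On this part $f(R)-f(r)\geq2g'(R)^2s$, by lemma \ref{l1}. Thus
$$
\tr N\geq\frac{g(R)\,g'(R)^2\,v^2}{8V}.
$$
Together with \eqref{ball}, \eqref{ritz} and \eqref{trace}, this proves \eqref{main}. A Lipschitz domain with $\mathcal A(\Omega)=0$ is a ball, and balls give equality by \eqref{ball}.
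\end{proof}

In the real hyperbolic $3$-space, $g\to1/2$ at infinity and $g'=(r\coth r-1)/\sinh^2r$. So, with $V=\Vol(B(R))\sim\frac\pi2e^{2R}$,
\begin{equation}\label{h3}
\nu_1(B(R))\sim8Re^{-2R}\sim\frac{2\pi\log V}V\qquad(R\to\infty).
\end{equation}

\begin{proposition}\label{prod}
The real hyperbolic $3$-space contains a bounded smooth domain $\Omega$ with $\nu_1(\Omega)\nu_2(\Omega)\nu_3(\Omega)>\nu_1(\Omega^*)^3$.
\end{proposition}
\begin{proof}
Let $g_0$ be the round metric on $S^2$. Its pullback by $z\mapsto z^2$ has area $8\pi$. By separation of variables, its eigenvalues are $\mu(\mu+1)$, where $\mu=i+|j|/2$ with integers $i\geq0$ and $j$. After scaling to area $4\pi$, the first three nonzero eigenvalues are $\frac32,\frac32,4$, with product $9$. Adding a small constant to the conformal factor and rescaling, we get a smooth metric $e^{2w}g_0$ of area $4\pi$ with $\lambda_1\lambda_2\lambda_3>8$. Let $\|\cdot\|$ be its $L^2$ norm.

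Take $\Omega=\{r<R+w(\theta)\}$ and let $R\to\infty$. Then $\nu_1(\Omega^*)\sim8Re^{-2R}$, and the boundary measure is $(\frac14+o(1))e^{2R+2w}d\theta$. It suffices to show that $t_j=\nu_j(\Omega)e^{2R}/(4R)$ satisfies $\liminf t_j\geq\lambda_j$, and we may assume that $t_j$ is bounded.

Let $u$ be a combination of the eigenfunctions for $\nu_0,\dots,\nu_j$, with $\|u|_M\|=1$. Then
$$
\iint\left(\sinh^2r\,(\partial_ru)^2+|\nabla^{S^2}u|^2\right)dr\,d\theta\leq(t_j+o(1))R.
$$
Let $\bar u(\theta)$ be the mean of $u(r,\theta)$ over $\sqrt R<r<R-\max|w|$ with respect to $dr$. The Cauchy--Schwarz inequality gives
$$
\int_{S^2}|\nabla\bar u|^2\leq t_j+o(1),\qquad\|\bar u-u|_M\|^2=O\big(Re^{-2\sqrt R}\big).
$$
So $u\mapsto\bar u$ is injective on this $(j+1)$-dimensional space, and $\lambda_j\leq t_j+o(1)$ by the min-max principle.
\end{proof}

\section{Proof of theorem \ref{thm2} and theorem \ref{thm3}}
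We keep the notation of \eqref{polar}. For large $R$ put
$$
\mathcal P=\{H\in\overline{\mathfrak a^+}:\rho(H)<R\},\qquad\Omega_R=K\exp(\mathcal P)\cdot o.
$$
For $H\in\overline{\mathfrak a^+}$ we have $\rho(H)=\max_q\langle\operatorname{Ad}(q)H_\rho,H\rangle$. So $\Omega_R$ is the image under $\exp_o$ of the bounded convex open set $\{Y\in\mathfrak p:\max_q\langle\operatorname{Ad}(q)H_\rho,Y\rangle<R\}$. It is therefore a Lipschitz domain. It lies in $B(o,CR)$, and the bounds on $J$ give
\begin{equation}\label{vol}
cR^{l-1}e^R\leq\Vol(\Omega_R)\leq CR^{l-1}e^R.
\end{equation}
Near the wall $\alpha_i=0$ the Dirichlet integral controls the derivatives along $\mathfrak k_{\alpha_i}$. The shape of $\mathcal P$ is chosen so that every wall can be reached without an exponential loss in $J$. The next lemma shows that these derivatives are enough.

\begin{lemma}\label{l4}
Let $\mathcal S$ be the set of all $\exp Y$ with $|Y|\leq1$ and $Y\in\mathfrak m\cup\mathfrak k_{\alpha_1}\cup\dots\cup\mathfrak k_{\alpha_l}$. Then $K=\mathcal S^m$ for some integer $m$.
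\end{lemma}
\begin{proof}
For a positive root $\beta$, $Y\in\mathfrak g_\beta$ and $Y'\in\mathfrak g_{\alpha_i}$,
$$
[(1+\vartheta)Y,(1+\vartheta)Y']=(1+\vartheta)[Y,Y']+(1+\vartheta)[Y,\vartheta Y'].
$$
The last term lies in $\mathfrak m$, or in $\mathfrak k_{\beta-\alpha_i}$ with $\beta-\alpha_i$ a positive root. The simple root spaces generate $\bigoplus_{\alpha>0}\mathfrak g_\alpha$. By induction on the height, $\mathfrak m$ and the $\mathfrak k_{\alpha_i}$ therefore generate $\mathfrak k$. Chow's theorem now gives $K=\bigcup_m\mathcal S^m$. By Baire's theorem one of the compact sets $\mathcal S^m$ has an interior point, and finitely many of its translates cover $K$.
\end{proof}

\begin{lemma}\label{l5}
If $u\in H^1(\Omega_R)$ has mean zero on $\Omega_R$, then
$$
\int_{\Omega_R}u^2\leq CR^2\int_{\Omega_R}|\nabla u|^2.
$$
\end{lemma}
\begin{proof}
We may assume that $u$ is smooth up to the boundary. Let $\mathcal E$ be the mean of $|\nabla u|^2$ on $\Omega_R$, and let $\mu$ be the probability measure on $\mathcal P$ proportional to $J\,dH$. Regard $u(H)=u(H,\cdot)$ as an element of $L^2(K)$, with norm $\|\cdot\|$, and put $\bar u=\int u(H)\,d\mu$.

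A log-concave weight on a convex domain of diameter $\delta$ satisfies the Poincar\'e inequality with constant $\delta^2/\pi^2$. This is the weighted Payne--Weinberger inequality \cite{fnt}. Since $J$ is log-concave,
\begin{equation}\label{pw}
\int_{\mathcal P}\|u(H)-\bar u\|^2d\mu\leq CR^2\mathcal E.
\end{equation}
It remains to prove $\|\bar u\|^2\leq CR^2\mathcal E$.

Fix $i$. As $l\geq2$, there are $H_i,\xi\in\mathfrak a$ with
$$
\rho(H_i)=1,\quad\alpha_i(H_i)=0,\quad\alpha_j(H_i)>0\ \ (j\neq i),\qquad\rho(\xi)=0,\quad\alpha_i(\xi)=1.
$$
For a small fixed $\epsilon>0$ let
$$
\mathcal F=\{tH_i+y:\ R-1<t<R,\ y\in\ker\rho\cap\ker\alpha_i,\ |y|<\epsilon R\}.
$$
Its $(l-1)$-dimensional measure is comparable to $R^{l-2}$. If $H\in\mathcal F+s\xi$ with $1\leq s\leq\epsilon R$, then $\alpha_i(H)=s$, $a(H)\geq1$ and $R-1<\rho(H)<R$. So $H\in\mathcal P$, and by \eqref{vol} the density of $\mu$ at $H$ is at least $cR^{1-l}$.

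Let $w(s)\in L^2(K)$ be the Lebesgue mean of $u(H)$ over $\mathcal F+s\xi$. Jensen's inequality, \eqref{pw} and \eqref{polar} give
$$
\int_1^{\epsilon R}\|w-\bar u\|^2ds\leq CR^3\mathcal E,\qquad\int_1^{\epsilon R}\|w'\|^2ds+\int_1^2\|D_{\alpha_i}w\|^2ds\leq CR\,\mathcal E.
$$
It follows that $\|w(s)-\bar u\|^2\leq CR^2\mathcal E$ for every $s\in[1,\epsilon R]$, and that $\|D_{\alpha_i}w(s_0)\|^2\leq CR\,\mathcal E$ for some $s_0\in[1,2]$.

Put $\omega(q)=\|\bar u(\cdot\,q)-\bar u\|$. For $Y\in\mathfrak k_{\alpha_i}$ with $|Y|\leq1$,
$$
\omega(\exp Y)\leq2\|w(s_0)-\bar u\|+\|D_{\alpha_i}w(s_0)\|\leq CR\sqrt{\mathcal E}.
$$
For $Y\in\mathfrak m$ we have $\omega(\exp Y)=0$. Since $\omega(qq')\leq\omega(q)+\omega(q')$, lemma \ref{l4} shows that $\omega\leq CR\sqrt{\mathcal E}$ on $K$. Finally $\bar u$ has mean zero, so $2\|\bar u\|^2=\int_K\omega^2\leq CR^2\mathcal E$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
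The statement on balls is lemma \ref{l3}.

We prove the lower bound in \eqref{log}. Up to a null set, $\partial\Omega_R$ corresponds to the face $\{\rho=R\}\cap\mathfrak a^+$, and its measure has density proportional to $J$. For $H$ in this face, the segment $\{tH:1-1/R\leq t\leq1\}$ has length comparable to $1$. On it $J(tH)\geq cJ(H)$, because $\frac d{dt}\log J(tH)\leq CR$. We apply the one-dimensional trace inequality on these segments and integrate over the face and over $K$. This gives
$$
\int_{\partial\Omega_R}u^2\leq C\int_{\Omega_R}\left(u^2+|\nabla u|^2\right).
$$
Take for $u$ a first eigenfunction minus its mean on $\Omega_R$. Subtracting a constant from the eigenfunction can only increase the left side. By lemma \ref{l5},
\begin{equation}\label{low}
\nu_1(\Omega_R)\geq cR^{-2}.
\end{equation}

To obtain smooth domains, approximate $\exp_o^{-1}(\Omega_R)$ by smooth convex bodies, dilated so that their images have the volume of $\Omega_R$. Their radial functions converge uniformly, and the gradients converge boundedly almost everywhere. Pull the Rayleigh quotients back to $\Omega_R$ by the radial maps. For fixed $R$, the coefficients are uniformly elliptic and converge boundedly almost everywhere, in $\Omega_R$ and on its boundary. By compactness of the trace, $\nu_1$ converges. So \eqref{low} holds for a smooth domain of the same volume in $B(o,CR)$. With \eqref{vol} this proves the lower bound.

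For the upper bound, let $\Vol(\Omega)=V$. By homogeneity we may assume that \eqref{cm} holds at $o$ with $F(r)=r$. The normal coordinates at $o$ are $1$-Lipschitz and have mean zero on $M$, so $\nu_1(\Omega)\int_Mr^2\leq nV$. By \eqref{polar}, $\Delta r\geq\rho(H)/|H|\geq c$, where $\Delta=\operatorname{div}\nabla$. Since the volume of balls grows at most exponentially, at least half of $\Omega$ lies in $r\geq c\log V$. Hence
$$
\int_Mr^2\geq\int_\Omega\operatorname{div}(r^2\partial_r)\geq c\int_\Omega r^2\geq cV(\log V)^2.
$$
This proves \eqref{log}. The last assertion of the theorem now follows from theorem \ref{thm1}.
\end{proof}

\begin{remark}
Open Question 4.25 of \cite{cggs} asks for domains with arbitrarily large normalized first eigenvalue in complete manifolds of infinite volume with Ricci curvature bounded below. In every space of higher rank, $\nu_1(\Omega_R)\Vol(\Omega_R)^\epsilon\to\infty$ for each $\epsilon>0$. By lemma \ref{l5}, the same is true of the first nonzero Neumann eigenvalue.
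\end{remark}

\begin{proof}[Proof of theorem \ref{thm3}]
(1) Fill in the holes of $\Omega$ to obtain a disc $\Omega'$, of area $A$ and perimeter $L$. Since $\Omega\subset\Omega'$ and $\partial\Omega'\subset M$, restriction to $\Omega$ does not increase Rayleigh quotients. Weinstock's inequality holds on any Riemannian disc, by conformal invariance. Combining it with the isoperimetric inequality $L^2\geq4\pi A-kA^2$ (see \cite{os}), we get
$$
\nu_1(\Omega)\leq\nu_1(\Omega')\leq\frac{2\pi}L\leq\frac{2\pi}{\operatorname{length}(\partial\Omega^*)}=\nu_1(\Omega^*).
$$

(2) By scaling we may take $k=-1$. We twist the geodesic spheres slowly, first about one axis and then about another. That slow deformations preserve negative curvature is the principle used by Farrell and Jones \cite{fj}. That stirring forces large gradients is the idea behind \cite{ckrz}.

For $j=1,2$ let $X_j(x)=x_j\,(e_j\times x)$ on $S^2\subset\mathbb R^3$. Its flow rotates the circle $x_j=s$ with angular velocity $s$, and preserves area. Composition with the flow is a unitary group $U_j^t$ on $L^2(S^2)$. Let $\Pi_j$ be the orthogonal projection onto the functions of $x_j$. Fourier expansion in the longitude and the Riemann--Lebesgue lemma show that $U_j^t\to\Pi_j$ weakly as $t\to\infty$.

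Fix a smooth $\chi$ supported in $(0,1)$ and equal to $1$ on $[\frac15,\frac45]$. For $L\geq1$ put
$$
Y_r=\epsilon\,\chi(r/L-1)X_1+\epsilon\,\chi(r/L-2)X_2,\qquad b(r)=\tfrac12\sinh2r,
$$
and give $\mathbb R^3$ the complete metric $dr^2+b^2|d\theta-Y_r\,dr|^2$. For $r\leq L$ its curvature is $-4$. Near $r_0\geq L$, the flow of $Y_r$ starting at time $r_0$ transforms it into $dr^2+b^2\gamma_r$. Here $\gamma_r-g_0=O(\epsilon)$ in $C^2$ on $\{|r-r_0|\leq\frac12\}\times S^2$, uniformly in $L$ and $r_0$. We have $b\geq1$ and $b'/b\leq3$ at $r_0$. So the Gauss, Codazzi and Riccati equations show that the sectional curvatures are $-4+O(\epsilon)$. Fix $\epsilon>0$, independent of $L$, so that they are at most $-1$.

Let $\Omega=\{r<3L\}$. The volume element is $b^2dr\,d\theta$, so $\Vol(\Omega)\sim\pi b(3L)^2$. By \eqref{h3} it suffices to show that $\nu_1(\Omega)\,b(3L)^2/L\to\infty$ as $L\to\infty$. Suppose this quantity is bounded along a sequence. Take first eigenfunctions $u$, write $u_r=u(r,\cdot)$, and normalize $\|u_{3L}\|=1$ in $L^2(S^2)$. Then
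\begin{equation}\label{en}
\int_0^{3L}\left(b^2\|\partial_ru+Y_ru\|^2+\|\nabla^{S^2}u_r\|^2\right)dr=O(L).
\end{equation}
Since $L\int_L^\infty b^{-2}\to0$, the first term shows that $u_r$ is transported by the flow of $Y_r$ on $[L,3L]$, up to a uniform error $o(1)$ in $L^2$. More precisely,
\begin{equation}\label{tran}
u_r=U_j^tu_{r'}+o(1),\qquad t=\epsilon\int_r^{r'}\chi(s/L-j)\,ds,\qquad r,r'\in[jL,(j+1)L].
\end{equation}
In particular, on $[L,3L]$ the norm of $u_r$ tends to $1$ and its mean tends to $0$.

By the second term in \eqref{en}, there are $r_j,r_j'$ with $r_j/L-j\in[\frac15,\frac25]$ and $r_j'/L-j\in[\frac35,\frac45]$ for which $u_{r_j}$ and $u_{r_j'}$ are bounded in $H^1(S^2)$. Along a subsequence they converge in $L^2$, say to $v_j$ and $v_j'$. Taking weak limits in \eqref{tran}, with $t\geq\epsilon L/5$, gives $v_j=\Pi_jv_j'$. Thus $v_j$ is fixed by every $U_j^t$. Now \eqref{tran}, with $r=2L$ and $r'=r_j$, gives $u_{2L}\to v_j$ for both $j=1$ and $j=2$. So $v_1=v_2$ is invariant under the rotations about two axes, and is constant. But it has norm $1$ and mean $0$, a contradiction.

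(3) The product of the real hyperbolic spaces of dimensions $2$ and $n-2$ has rank two. By the proof of theorem \ref{thm2}, it contains smooth domains in $B(o,CR)$, of volume $V_R\geq ce^R$, with $\nu_1\geq cR^{-2}$. Multiply all lengths by a factor $t\in[t_R/2,2t_R]$, where $t_R=(V/V_R)^{1/n}$, and call the new metric $\bar g$. As $R\to\infty$, the radius $CRt$ tends to $0$, while $\nu_1\geq c/(tR^2)\to\infty$. For $k=0$ the choice $t=t_R$ finishes the proof.

For $k=-\delta^2<0$, let $r$ be the $\bar g$-distance to $o$ and put $w=1-\delta^2r^2/4$. The metric $w^{-2}\bar g$ on the ball $\{r<2/\delta\}$ is complete. Since $\nabla^2r^2\geq2\bar g$, its curvature on the plane of a $\bar g$-orthonormal pair $e,e'$ is
$$
w^2K_{\bar g}(e,e')+w\left(\nabla^2w(e,e)+\nabla^2w(e',e')\right)-|\nabla w|^2\leq-\delta^2w-\frac{\delta^4r^2}4=k.
$$
On our domains $w\to1$ uniformly. So the conformal change multiplies the volume and $\nu_1$ by factors tending to $1$. By continuity, for large $R$ some $t\in[t_R/2,2t_R]$ makes the volume exactly $V$, and still $\nu_1\to\infty$.
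\end{proof}

\begin{thebibliography}{99}
\bibitem{bst} I. Benjamini, O. Schramm and \'A. Tim\'ar, \emph{On the separation profile of infinite graphs}, arXiv:1004.0921.
\bibitem{bs} Binoy and G. Santhanam, \emph{Sharp upper bound and a comparison theorem for the first nonzero Steklov eigenvalue}, arXiv:1208.1690.
\bibitem{bdr} L. Brasco, G. De Philippis and B. Ruffini, \emph{Spectral optimization for the Stekloff--Laplacian: the stability issue}, J. Funct. Anal. 262 (2012).
\bibitem{br} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. 81 (2001).
\bibitem{cr} P. Castillon and B. Ruffini, \emph{A spectral characterization of geodesic balls in non-compact rank one symmetric spaces}, arXiv:1611.06081.
\bibitem{cggs} B. Colbois, A. Girouard, C. Gordon and D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, arXiv:2212.12528.
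\bibitem{ckrz} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, \emph{Diffusion and mixing in fluid flow}, Ann. of Math. 168 (2008).
\bibitem{es} J. F. Escobar, \emph{An isoperimetric inequality and the first Steklov eigenvalue}, J. Funct. Anal. 165 (1999).
\bibitem{fj} F. T. Farrell and L. E. Jones, \emph{Negatively curved manifolds with exotic smooth structures}, J. Amer. Math. Soc. 2 (1989).
\bibitem{fnt} V. Ferone, C. Nitsch and C. Trombetti, \emph{A remark on optimal weighted Poincar\'e inequalities for convex domains}, Rend. Lincei Mat. Appl. 23 (2012).
\bibitem{gwz} C. Gao, Y. Wei and R. Zhou, \emph{Weinstock inequalities for outward-minimizing domains}, arXiv:2608.11841.
\bibitem{glw} P. Gu, H. Li and Y. Wan, \emph{Weinstock inequality in hyperbolic space II}, arXiv:2608.11849.
\bibitem{hlt} Y. He, Y. Li and Q. Tang, \emph{A proof of the Ashbaugh--Benguria conjecture for reciprocal sums of Neumann eigenvalues}, arXiv:2606.08271.
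\bibitem{he} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces} and \emph{Groups and Geometric Analysis}, Academic Press, 1978 and 1984.
\bibitem{hmt} D. Hume, J. M. Mackay and R. Tessera, \emph{Poincar\'e profiles of Lie groups and a coarse geometric dichotomy}, arXiv:2011.02963.
\bibitem{lww} X. Li, K. Wang and H. Wu, \emph{An upper bound for the first nonzero Steklov eigenvalue}, ESAIM Control Optim. Calc. Var. 31 (2025), article 5.
\bibitem{me} Y. Meng, \emph{Coupled reciprocal-sum inequalities for Neumann eigenvalues in rank-one symmetric spaces}, arXiv:2610.19837.
\bibitem{os} R. Osserman, \emph{The isoperimetric inequality}, Bull. Amer. Math. Soc. 84 (1978).
\bibitem{sv} H. M. Shah and S. Verma, \emph{An isoperimetric inequality for the harmonic mean of Steklov eigenvalues in rank one symmetric spaces}, arXiv:2302.05854.
\bibitem{sww} J. Sun, L. Wang and T. Wang, \emph{The Weinstock inequality for convex domains in hyperbolic space}, arXiv:2608.10771.
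\bibitem{v} S. Verma, \emph{An isoperimetric inequality for harmonic mean of Steklov eigenvalues in hyperbolic space}, arXiv:2006.07876.
\bibitem{w} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. 3 (1954).
\bibitem{yz} J. You and H. Zhang, \emph{Reciprocal sums of Neumann eigenvalues in non-Euclidean space forms}, arXiv:2606.27848.
\bibitem{ztl} H. Zhang, Q. Tang and Y. Li, \emph{A sharp fixed-volume product inequality for the first $N$ nonzero Steklov eigenvalues}, arXiv:2606.22571.
\end{thebibliography}
\end{document}
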